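\documentclass{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Colliding Superposed Einstein-Maxwell Waves\\ And Their Scalar Field Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve exactly the head-on collision of two plane waves, each consisting of a gravitational impulse and an electromagnetic shock with a common front. The amplitudes and polarizations are arbitrary. The solution is given by theta functions of variable modulus, and for collinear polarization by three Jacobi functions. The solution of Hogan, Barrab\`{e}s and Bressange and its scalar field extensions arise when one shock is absent. We also find Einstein-Maxwell-scalar solutions, with four free functions, in which an impulse, an electromagnetic shock and a scalar shock share each front.
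\end{abstract}

\noindent
Most colliding wave spacetimes were found backwards, by generating an interaction region and then reading off the incoming waves. Few collisions of prescribed waves have been solved. Among them are those of two gravitational impulses \cite{KP}, of two electromagnetic (em) shocks \cite{BS}, and of an impulse with a shock \cite{G}. Hogan, Barrab\`{e}s and Bressange (HBB) \cite{HBB} superposed an impulse and a shock on one side, keeping a pure impulse on the other. Halilsoy and Sakalli \cite{HS} added scalar fields to that solution by a shift of the conformal factor. Alekseev and Griffiths \cite{AG} then reduced the general initial value problem to linear integral equations, and used them to extend the HBB solution to non-aligned polarizations. All of these Einstein-Maxwell collisions are special cases of the one in which \emph{both} waves are superpositions. Nutku \cite{N} formulated that problem and reported having sought its solution since 1978. Barrab\`{e}s and Hogan \cite{BH} posed it with null shells included and solved special cases. To our knowledge the general case has remained open.

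In this letter we solve it, and then add scalar fields. The linear system that we use, and the argument for its analytic properties, are those of \cite{AG} written in an orthonormal frame. The passage from a matrix problem to a scalar one on a Riemann surface follows an idea familiar from \cite{Kh}. Theta function solutions of the Ernst equation go back to \cite{Ko}, and Jacobi functions occur in a different class of colliding waves in \cite{Br}.

We write the line element as
\begin{equation}
ds^{2}=2e^{-M}du\,dv-m\bar m,\qquad m=\alpha\,d\zeta+\beta\,d\bar\zeta,\qquad \zeta=x+iy, \tag{1}
\end{equation}
where all functions depend on $u,v$ only. Put $t=e^{-U}=\alpha^2-|\beta|^2$ and $\mathcal E=\beta/\alpha$, with $\alpha>0$. The transverse metric is fixed by $t$ and $\mathcal E$, and it is diagonal when $\mathcal E=\tanh (V/2)$ is real. The vector potential is a constant multiple of $\re\mathcal A$, where $\mathcal A=\mathcal A_1d\zeta+\mathcal A_2d\bar\zeta$ is the self-dual potential. The shears $p,q$, the em field strengths $f,g$ and the real functions $\omega_1,\omega_2$ are defined by
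\begin{equation}
\begin{aligned}
m_u&=\Big(\frac{t_u}{2t}+i\omega_1\Big)m+p\bar m, &\qquad \mathcal A_u&=\bar f m,\\
m_v&=\Big(\frac{t_v}{2t}+i\omega_2\Big)m+q\bar m, & \mathcal A_v&=g\bar m .
\end{aligned}\tag{2}
\end{equation}
Thus $p=\mathcal E_u/(1-|\mathcal E|^2)$ and $q=\mathcal E_v/(1-|\mathcal E|^2)$. The Einstein-Maxwell-scalar (EMS) equations \cite{G,HS}, together with the integrability conditions of (2), are
\begin{equation}
\begin{gathered}
t_{uv}=0,\qquad i(\partial_v\omega_1-\partial_u\omega_2)=q\bar p-p\bar q,\\
(\partial_v-2i\omega_2)p=(\partial_u-2i\omega_1)q=-\frac{t_vp+t_uq}{2t}-fg,\\
\Big(\partial_v-i\omega_2+\frac{t_v}{2t}\Big)f=p\bar g,\qquad
\Big(\partial_u-i\omega_1+\frac{t_u}{2t}\Big)g=q\bar f,
\end{gathered}\tag{3}
\end{equation}
\begin{gather}
2t\varphi_{uv}+t_u\varphi_v+t_v\varphi_u=0, \tag{4}\\
2M_{uv}+U_uU_v=4\re(p\bar q)+4\varphi_u\varphi_v, \tag{5}\\
2U_{uu}-U_u^2+2M_uU_u=4\big(|p|^2+|f|^2+\varphi_u^2\big), \tag{6}
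\end{gather}
and the analogue of (6) in $v,q,g$. From (3) and (4),
\begin{equation}
\big(t|p|^2+t|f|^2\big)_v=-t_u\re(p\bar q),\qquad (t\varphi_u^2)_v=-t_u\varphi_u\varphi_v, \tag{7}
\end{equation}
and likewise with $u$ and $v$ exchanged. By (5) and (7), $t$ times the difference of the two sides of (6) is independent of $v$. Hence (6) need only be imposed on $v=0$.

Take $\varphi=0$ first. Space is flat for $u,v<0$, and the incoming waves have $M=0$ and
\begin{equation}
\begin{aligned}
m&=C_1d\zeta+kS_1d\bar\zeta, & f&=a, & C_1&=\cos au, & S_1&=\frac{\sin au}{a} &&\text{(Region II)},\\
m&=C_2d\zeta+lS_2d\bar\zeta, & g&=b, & C_2&=\cos bv, & S_2&=\frac{\sin bv}{b} &&\text{(Region III)}.
\end{aligned}\tag{8}
\end{equation}
The complex constants $k,l$ give the strengths and polarizations of the impulses. The shock amplitudes $a,b$ have been made non-negative by a rotation of the $xy$ plane and a duality rotation. By a boost and a constant rescaling we also arrange
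\[
a^2+|k|^2=b^2+|l|^2=1 .
\]
Four real parameters remain. In the interaction region, $u,v\ge0$ and $t>0$, we have
\[
t=\eta-\xi,\qquad \xi=S_1^2,\qquad \eta=1-S_2^2 .
\]

Equations (3) form a semilinear hyperbolic system for $\mathcal E$ and $\re\mathcal A$. By (7) and Gronwall's inequality, $p,q,f,g$ are bounded on each rectangle $[0,u]\times[0,v]$ on which $t>0$. Since $|p|$ and $|q|$ are the speeds of $\mathcal E$ in the Poincar\'{e} metric, $|\mathcal E|$ stays away from 1. The usual iteration therefore gives a unique smooth solution in the whole interaction region, continuous in the parameters. We shall compute it for
\[
0<|l|<|k|<1 .
\]
Every other case follows by exchanging the waves or by taking a limit.

Let $\nu=|k|^2-|l|^2=b^2-a^2=b^2|k|^2-a^2|l|^2>0$. For complex $w$ define
\begin{equation}
\begin{gathered}
N(w)=|l|^2+\nu w,\qquad D_+=a^2+\frac{|k|^2}{1-w},\qquad D_-=b^2+\frac{|l|^2}{w},\\
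s^2=D_+D_--a^2b^2=\frac{N(w)}{w(1-w)},\qquad \delta=\arctan\frac{s}{ab}.
\end{gathered}\tag{9}
\end{equation}
The zero of $N$ is $w_*=-|l|^2/\nu$. Off the cuts $[w_*,0]$ and $[1,\infty)$ the function $s^2$ is never negative or zero. There we take $\re s>0$ and $0<\re\delta<\pi/2$. For $u,v>0$ introduce a variable $z$ by
\begin{equation}
w=\eta-t\sn^2\Big(\frac{2Kz}{\pi},\kappa\Big),\qquad
\kappa^2=\frac{\nu t}{N(\eta)},\qquad \kappa'^2=\frac{N(\xi)}{N(\eta)},\qquad \tau=\frac{iK'}{K}. \tag{10}
\end{equation}
The notation for elliptic and theta functions is that of \cite{WW}. The function $w(z)$ is even, with periods $\pi$ and $\pi\tau$. It takes the values $\eta,\xi,w_*,\infty$ at
\[
z=0,\qquad \frac{\pi}{2},\qquad z_*=\frac{\pi+\pi\tau}{2},\qquad z_\infty=\frac{\pi\tau}{2}.
\]
It takes the values $0$ and $1$ at $z_0=\pi/2+i\sigma_0$ and $z_1=i\sigma_1$, where $0<\sigma_0,\sigma_1<\pi|\tau|/2$. The strip $\Sigma=\{0<\re z<\pi/2\}$ is mapped onto the plane cut along $[w_*,\xi]$ and $[\eta,\infty)$, so $\delta$ is holomorphic on $\Sigma$. Integrating upwards along the segment with ends $\pi/4\pm\pi\tau/2$, put
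\begin{equation}
c=\frac1\pi\int\delta(z')\,dz',\qquad
I(z)=\frac1{2\pi i}\int\delta(z')\Big[\frac{\theta_1'}{\theta_1}(z'-z)-\frac{\theta_1'}{\theta_1}(z'+z)\Big]dz' . \tag{11}
\end{equation}
The number $c/\tau$ is the mean of $\re\delta$ on the segment. It lies in $(0,\pi/2)$, so no $\theta_j(c)$ vanishes. We need the four functions
\begin{equation}
\begin{aligned}
H_1&=e^{-ic}\,\frac{\theta_3(0)\,\theta_2(z-c)}{\theta_3(c)\,\theta_2(z)}, &\qquad H_3&=(w-\xi)H_1,\\
H_2&=-e^{-ic}\,\frac{\theta_4(0)\,\theta_4(z-c)}{\sqrt\kappa\,\theta_1(c)\,\theta_4(z)}, & H_4&=wH_2,
\end{aligned}\tag{12}
\end{equation}
and two linear functionals, which carry the polarizations:
\begin{equation}
\begin{aligned}
L_0H&=(|l|+l)\,e^{-iI(z_0)}H(z_0)+(|l|-l)\,e^{iI(z_0)}H(-z_0),\\
L_1H&=(|k|+\bar k)\,e^{-iI(z_1)}H(z_1)+(|k|-\bar k)\,e^{iI(z_1)}H(-z_1).
\end{aligned}\tag{13}
\end{equation}
From them we form the determinants
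\begin{align*}
\langle ij\rangle&=L_0H_i\,L_1H_j-L_0H_j\,L_1H_i,\\
\langle ijn\rangle&=H_i(z_*)\langle jn\rangle+H_j(z_*)\langle ni\rangle+H_n(z_*)\langle ij\rangle .
\end{align*}
Lastly, set $\mathcal A(0,0)=0$ and $\Lambda=k\bar l-bk\mathcal A_1-a\bar l\mathcal A_2$.

Our main result is the following. \emph{At every interior point of the interaction region $\langle123\rangle$ and $\langle23\rangle$ are non-zero, and the solution with the data (8) is}
\begin{equation}
\frac{al+b\bar k\mathcal E}{bk+a\bar l\mathcal E}=-\frac{\bar kl}{\nu}\,\frac{\langle12\rangle}{\langle123\rangle},\qquad
\Lambda=\frac{i\nu\sqrt{\nu t}}{\bar kl}\,\frac{\langle234\rangle}{\langle23\rangle}. \tag{14}
\end{equation}
By (2) and (5), the em field then follows by differentiation and $M$ by quadrature:
\begin{equation}
\begin{gathered}
\bar f=\frac{-\Lambda_u}{bk\alpha+a\bar l\beta},\qquad g=\frac{-\Lambda_v}{bk\bar\beta+a\bar l\alpha},\\
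M=\int_0^u\!\!\int_0^v\Big[2\re(p\bar q)-\frac{t_ut_v}{2t^2}\Big]dv'du' .
\end{gathered}\tag{15}
\end{equation}
The first denominator never vanishes, because $b|k|>a|l|$. The second is real analytic in the interior and non-zero near the origin, so at its zeros $g$ is fixed by continuity.

To prove (14), consider the linear system
\begin{equation}
\begin{aligned}
X_u&=\Big(\frac{t_u}{2t}+i\omega_1\Big)X+pY-\frac{t}{w-\xi}\Big(\frac{t_u}{2t}X+pY+fZ\Big),\\
Y_u&=\Big(\frac{t_u}{2t}-i\omega_1\Big)Y+\bar pX,\qquad Z_u=\bar fX,\\
Y_v&=\Big(\frac{t_v}{2t}-i\omega_2\Big)Y+\bar qX+\frac{t}{w-\eta}\Big(\frac{t_v}{2t}Y+\bar qX+\bar gZ\Big),\\
X_v&=\Big(\frac{t_v}{2t}+i\omega_2\Big)X+qY,\qquad Z_v=gY .
\end{aligned}\tag{16}
\end{equation}
With $\lambda^2=(w-\xi)/t$ and $\lambda'^2=1-\lambda^2$, the column $(\lambda X,\lambda'Y,Z)$ has the coefficient matrices
\[
\begin{pmatrix} i\omega_1&-\lambda'p/\lambda&-f/\lambda\\ \lambda'\bar p/\lambda&-i\omega_1&0\\ \bar f/\lambda&0&0\end{pmatrix},\qquad
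\begin{pmatrix} i\omega_2&\lambda q/\lambda'&0\\ -\lambda\bar q/\lambda'&-i\omega_2&-\bar g/\lambda'\\ 0&g/\lambda'&0\end{pmatrix}
\]
in the $u$ and $v$ directions. Their zero-curvature condition holds entry by entry by (3).

Let $\Psi(u,v,w)$ be the fundamental matrix of (16) that equals the identity at $u=v=0$. It is holomorphic on the $w$ sphere cut along $[0,\xi]$ and $[\eta,1]$. We call its rows the $X$, $Y$ and $Z$ rows. By (2), their values at $w=\infty$ are
\begin{equation}
(\alpha,\beta,0),\qquad(\bar\beta,\alpha,0),\qquad(\mathcal A_1,\mathcal A_2,1). \tag{17}
\end{equation}

On $v=0$ we have $\eta=1$, $p=k/t$, $f=a$ and $\omega_1=0$. Using $C_1^2=1-a^2\xi$, one checks that the $u$ equations have the three solutions
\begin{equation}
\begin{pmatrix}C_1\\ \bar kS_1\\ aS_1\end{pmatrix},\qquad
\begin{pmatrix}akS_1\\ aC_1\\ -kC_1\end{pmatrix},\qquad
\frac1{\sqrt{w-\xi}}\begin{pmatrix}-S_1C_1\\ \bar k(w-\xi)/(1-w)\\ a(w-\xi)\end{pmatrix}. \tag{18}
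\end{equation}
At $w=0$ the last column, without its prefactor, is $-S_1$ times the first. Moreover $\Psi(u,v,w)\Psi(u,0,w)^{-1}$ is holomorphic off $[\eta,1]$, since it is obtained by integrating the $v$ equations alone. The same argument applies on $u=0$, through the exchanges $u\leftrightarrow v$, $X\leftrightarrow Y$, $w\leftrightarrow1-w$, $k\leftrightarrow\bar l$, $a\leftrightarrow b$.

For a row $(\psi_1,\psi_2,\psi_3)$ of $\Psi$ put
\begin{gather*}
P=\frac{\bar k\psi_2}{1-w}+a\psi_3,\qquad Q=\frac{l\psi_1}{w}+b\psi_3,\\
r_+=\sqrt{w(w-\xi)},\qquad r_-=\sqrt{(1-w)(\eta-w)},
\end{gather*}
with $r_\pm\sim\pm w$ at infinity. Comparing (18) with its value at $u=0$ gives the first two of the following facts.

(i) The functions $\psi_1$, $a\psi_2-k\psi_3$ and $r_+P$ are holomorphic near $[0,\xi]$. The functions $\psi_2$, $b\psi_1-\bar l\psi_3$ and $r_-Q$ are holomorphic near $[\eta,1]$.

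(ii) $\sqrt{-w}\,P\to\psi_1(0)$ as $w\uparrow0$, and $\sqrt{w-1}\,Q\to\psi_2(1)$ as $w\downarrow1$.

(iii) At $w=\xi$, $r_+P$ is non-zero for the $X$ row and zero for the others. At $w=\eta$, $r_-Q$ is non-zero for the $Y$ row and zero for the others.

For (iii), note that the three values of $r_+P$ at $w=\xi$ form a solution of the $v$ equations, equal to $(-S_1C_1,0,0)$ on $v=0$. At $w=\xi$ the unknown $X$ drops out of the equations for $Y$ and $Z$. These therefore stay zero, and $X$ stays non-zero. The statement at $\eta$ is symmetric.

By (i) and Liouville's theorem,
\[
\gamma=\psi_3-\frac{a}{k}\psi_2-\frac{b}{\bar l}\psi_1
\]
does not depend on $w$. By (17),
\begin{equation}
k\bar l\gamma_X=-(bk\alpha+a\bar l\beta),\qquad k\bar l\gamma_Z=\Lambda . \tag{19}
\end{equation}
Eliminating $\psi_3$ in favour of $\gamma$, we find
\begin{equation}
D_+Q-abP=\frac{s^2\psi_1}{\bar l}+\frac{b|k|^2\gamma}{1-w},\qquad
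D_-P-abQ=\frac{s^2\psi_2}{k}+\frac{a|l|^2\gamma}{w}. \tag{20}
\end{equation}

Next we encode each row in one meromorphic function of $z$. The integrand in (11) has period $\pi\tau$ in $z'$, so the contour may be moved sideways within $\Sigma$. Thus $I$ continues from the line $\re z=0$ to a function $I_-$ on $|\re z|<\pi/2$. It also continues from the line $\re z=\pi/2$ to a function $I_+$ on $0<\re z<\pi$. Extend both with period $\pi$. Both are odd, and
\[
I_--I_+=\delta\ \text{ on }\Sigma,\qquad I_\pm(z+\pi\tau)=I_\pm(z)+2c,\qquad I_-(z_\infty)=I_+(z_*)=c .
\]
The first relation is the residue theorem. The second holds because $\theta_1'/\theta_1$ changes by $-2i$ over the period $\pi\tau$. The third follows from the second by oddness.

Extend $s$ from $\Sigma$ as an odd function of period $\pi$, and take $\sqrt{D_\pm}$ positive on $(0,1)$. Since $ab\pm is=\sqrt{D_+}\sqrt{D_-}\,e^{\pm i(I_--I_+)}$, we may define
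\begin{equation}
\begin{aligned}
h&=\sqrt{D_+}\,Q\,e^{iI_+}-\sqrt{D_-}\,P\,e^{iI_-}\\
&=\frac{e^{iI_+}}{\sqrt{D_+}}\,(D_+Q-abP-isP)=-\frac{e^{iI_-}}{\sqrt{D_-}}\,(D_-P-abQ+isQ).
\end{aligned}\tag{21}
\end{equation}
This is holomorphic off the lines $\re z\in\frac\pi2\mathbb Z$. We have $s=\mu/(r_+r_-)$, where $\mu$ is an odd elliptic function with
\[
\mu^2=N(w)(w-\xi)(\eta-w).
\]
Hence $sP=\mu\,(r_+P)/[w(w-\xi)r_-]$. By (i) and (20), the second form of $h$ is meromorphic across $\re z=\pi/2$, with at most simple poles at $\pi/2$ and $\pm z_0$. In the same way the third form is meromorphic across $\re z=0$, with at most simple poles at $0$ and $\pm z_1$, and it vanishes at $z_\infty$.

It follows that
\[
H=e^{-ic}\,w(1-w)\,h
\]
belongs to the space $\mathcal W$ of meromorphic functions which satisfy
\[
H(z+\pi)=H(z),\qquad H(z+\pi\tau)=e^{2ic}H(z),
\]
and whose only possible poles are simple ones at $0$ and $\pi/2$ and one of order at most three at $z_\infty$.

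The part of $\Sigma$ adjoining $z_0$ and $z_1$ is mapped to the lower half of the $w$ plane. So $s\sim i|l|/\sqrt{-w}$ at $z_0$ and $s\sim-i|k|/\sqrt{w-1}$ at $z_1$, with the opposite signs at $-z_0$ and $-z_1$. Then (ii), (20) and (21) give
\begin{align*}
e^{ic}H(\pm z_0)&=(l\mp|l|)\,e^{\pm iI(z_0)}\psi_1(0),\\
e^{ic}H(\pm z_1)&=-(\bar k\mp|k|)\,e^{\pm iI(z_1)}\psi_2(1).
\end{align*}
Therefore $L_0H=L_1H=0$ for each row.

At $z_*$ we have $s=0$ and $D_+=b^2$. Near $z_\infty$ we have $s^2\sim-\nu/w$ and $s\sim\sqrt{\nu/t}/\sn$, where $\sn$ has the argument shown in (10). There $Q=O(1/w)$ for the $X$ and $Y$ rows, while $Q\to b$ for the $Z$ row. Using (19)--(21) we obtain
\begin{equation}
H(z_*)=-\frac{|kl|^2}{\nu}\gamma,\qquad
\lim_{z\to z_\infty}\frac{H_X}{w}=-(al\alpha+b\bar k\beta),\qquad
\lim_{z\to z_\infty}\frac{H_Z}{w\sn}=-i\sqrt{\nu t}. \tag{22}
\end{equation}
Of the three functions $H_X,H_Y,H_Z$, only $H_Z$ has a triple pole at $z_\infty$. By (iii), only $H_X$ has a pole at $\pi/2$ and only $H_Y$ has one at $0$. They are therefore linearly independent.

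It remains to count dimensions. By the Riemann--Roch theorem on a torus, $\mathcal W$ has dimension 5, and the subspace vanishing at the four distinct points $\pm z_0,\pm z_1$ has dimension 1. The four evaluations are thus independent, and so are $L_0$ and $L_1$. Their common kernel has dimension 3 and is spanned by $H_X,H_Y,H_Z$.

Consequently the kernel meets the space with no pole at $0$ and at most a double pole at $z_\infty$ exactly in the line through $H_X$. That space has the basis $H_1,H_2,H_3$. It meets the space with no poles at $0$ and $\pi/2$, which has the basis $H_2,H_3,H_4$, exactly in the line through $H_Z$. By Cramer's rule, with non-zero factors of proportionality,
\[
H_X\propto\langle23\rangle H_1+\langle31\rangle H_2+\langle12\rangle H_3,\qquad
H_Z\propto\langle34\rangle H_2+\langle42\rangle H_3+\langle23\rangle H_4 .
\]
Since $\gamma_X\neq0$ we have $\langle123\rangle\ne0$. Since $H_Z$ has a triple pole we have $\langle23\rangle\ne0$. The constants in (12) make $H_1\to1$ and $H_2/\sn\to1$ at $z_\infty$. Substitution in (22) and (19) now gives (14), and the proof is complete.

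As a check, let $a=0$. Conditions (i)--(iii) are then solved for the $X$ row by
\[
\psi_1\propto\frac{b^2w+|l|^2C_2^{-1}\sqrt{(\eta-w)/(1-w)}}{b^2w+|l|^2},
\]
with $r_+\psi_2$ linear in $w$ and fixed by (ii). The result is
\[
\mathcal E=\frac{ku\sqrt\eta+lS_2\sqrt{1-\xi}}{\cos bv},
\]
which for real $k,l$ is the HBB solution.

The general solution is much simpler for collinear polarization. Let $k,l$ be real, with signs $\epsilon_k,\epsilon_l$. Then (13) prescribes zeros at $\epsilon_lz_0$ and $\epsilon_kz_1$. With $\sigma=-ic-\epsilon_l\sigma_0-\epsilon_k\sigma_1$ and $\Pi=\theta_2(z-i\epsilon_l\sigma_0)\,\theta_1(z-i\epsilon_k\sigma_1)$, the functions with the required zeros, poles and multipliers are
\[
H_X\propto\frac{\Pi\,\theta_1(z-i\sigma)}{\theta_2(z)\,\theta_4(z)^2},\qquad
H_Z\propto\frac{\Pi\,\theta_3(z-i\sigma)}{\theta_4(z)^3}.
\]
We evaluate them at $z_*$ and $z_\infty$ by the half-period formulas. The factors coming from $\Pi$ are algebraic, because $\dn^2(2Kz/\pi,\kappa)=N(w)/N(\eta)$. With $T=2K\sigma/\pi$, Jacobi's imaginary transformation gives
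\[
\frac{\lim_{z\to z_\infty} H_X/w}{H_X(z_*)}=-\frac{\nu\kappa'}{|kl|}\,\frac{\cn(T,\kappa')}{\dn(T,\kappa')},\qquad
H_Z(z_*)=-\frac{|kl|}{\nu}\sqrt{N(\xi)}\,\sn(T,\kappa').
\]
By (22) and $\alpha^2-\beta^2=t$, \emph{the collinear solution is}
\begin{equation}
\begin{gathered}
ds^2=2e^{-M}du\,dv-F^2dx^2-G^2dy^2,\\
F=\frac{A+B}{bk+al},\qquad G=\frac{A-B}{bk-al},\qquad f=-\frac{\Lambda_u}{A},\qquad g=-\frac{\Lambda_v}{B},\\
A=\epsilon_k\sqrt{N(\eta)}\,\dn(T,\kappa'),\qquad B=\epsilon_l\sqrt{N(\xi)}\,\cn(T,\kappa'),\\
\Lambda=\epsilon_k\epsilon_l\sqrt{N(\xi)}\,\sn(T,\kappa'),\qquad T=\sqrt{N(\eta)}\;\Omega .
\end{gathered}\tag{23}
\end{equation}
Moving the contour for $c$ onto the line $\re z=0$ expresses $\Omega$ by real integrals:
\begin{equation}
\Omega=\frac12\int_1^{1/a^2}\frac{dw}{|\mu|}-\frac{\epsilon_l}{2}\int_0^\xi\frac{dw}{|\mu|}
+\int_\eta^1\Big(\frac{\delta(w)}{\pi}-\frac{\epsilon_k}{2}\Big)\frac{dw}{|\mu|}. \tag{24}
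\end{equation}
Here we used that $\re\delta$ equals $\pi/2$ on $(1,1/a^2)$ and vanishes beyond. For identical waves, $l\to k$, the modulus tends to 1 and we get $F=1/(a\cosh T)$, $G=t/F$.

We now add scalar fields, in two ways.

a) Let $\varphi$ be any solution of (4) that is smooth up to the fronts. It is determined by the two arbitrary profiles $\varphi(u,0)$ and $\varphi(0,v)$ \cite{Sz}. As in \cite{HS}, the fields (14) and (15) solve the EMS equations after the shift $M\to M+\Gamma$, where
\[
\Gamma_u=-\frac{2t\varphi_u^2}{t_u},\qquad \Gamma_v=-\frac{2t\varphi_v^2}{t_v}.
\]
By (7), $t\varphi_u^2$ is constant along $u=0$, and $t_u=-2u+O(u^3)$. The same holds for $v$, so
\begin{equation}
\Gamma=j_1\ln u+j_2\ln v+\text{smooth},\qquad j_1=\varphi_u(0,0)^2,\quad j_2=\varphi_v(0,0)^2 . \tag{25}
\end{equation}
If $j_1=j_2=0$, the shifted $M$ is smooth. The substitution $u\to\max(u,0)$, $v\to\max(v,0)$ then gives continuous fields with $t$ of class $C^1$, which are the O'Brien--Synge junction conditions \cite{G,AG}. We obtain an EMS collision, of arbitrary polarization, that keeps both impulses and both em shocks. An example is
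\[
\varphi=a_1(\xi+\eta-1),\qquad \Gamma=a_1^2(1-t^2).
\]
For $a=0$ and real $k,l$ this is the first solution of \cite{HS}.

If $0<j_1<1$, the affine parameter near the front is proportional to $u^{1-j_1}$. Measured in it, $p$, $f$ and the scalar gradient tend to zero at the front, so the impulse and the shock are lost. If $j_1\ge1$, the front is at infinite affine distance. The second solution of \cite{HS} is $\varphi=2a_2\tanh^{-1}\sqrt{\xi/\eta}$, and it has $j_1=4a_2^2$. Thus a shift of these seeds never places a scalar shock on the same front as an impulse.

b) To achieve that, we change the seed as well. \emph{The fields (23) satisfy (3) whenever $\Omega$ is a smooth solution of the linear equation (4).}

For the proof, note that $A^2+\Lambda^2=N(\eta)$ and $B^2+\Lambda^2=N(\xi)$. Hence $FG=t$. Also $A\neq0$, and $g=B_v/\Lambda$ near a zero of $B$, so all the fields are smooth. The equations to be checked are analytic in $\Omega$ and its derivatives. It is therefore enough to treat interior points and small $T$, where
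\[
\pm\Omega=\int_0^\Lambda\frac{d\rho}{\sqrt{(N(\xi)-\rho^2)(N(\eta)-\rho^2)}} .
\]
For this calculation only, use $N(\xi)$ and $N(\eta)$ as the null coordinates $u$ and $v$, so that $\nu t=v-u=A^2-B^2$. The integrand solves (4) for each fixed $\rho$. Hence (4) for $\Omega$ is equivalent to
\begin{equation}
\Lambda_{uv}+\Lambda\Lambda_u\Lambda_v\Big(\frac1{A^2}+\frac1{B^2}\Big)
+\frac{1}{2(v-u)}\Big(\frac{B^2}{A^2}\Lambda_u-\frac{A^2}{B^2}\Lambda_v\Big)=0 . \tag{26}
\end{equation}
We have $\omega_1=\omega_2=0$, and $p,q$ are the derivatives of $\frac12\ln(F/G)$. This gives
\begin{equation}
Bp=\frac{A}{2(v-u)}+\Lambda f,\qquad Aq=-\frac{B}{2(v-u)}+\Lambda g . \tag{27}
\end{equation}
With these values, each of the two Maxwell equations in (3) reduces to (26). Now differentiate the first relation in (27) with respect to $v$, using
\[
B_v=\Lambda g,\qquad \Lambda_v=-Bg,\qquad A_v=\frac{A}{2(v-u)}+qB,\qquad f_v=pg-\frac{f}{2(v-u)} .
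\]
The result is $p_v=(q-p)/[2(v-u)]-fg$. This is the remaining equation of (3), and the statement is proved.

Return to the original coordinates. Let $\Omega_0$ be the value of (24) at the origin, for which $(A,B,\Lambda)=(bk,al,kl)$ and $F=G=1$. Choose angles $\chi_1,\chi_2$ and any smooth solutions $\Omega,\varphi$ of (4) which satisfy, at the origin,
\begin{equation}
\Omega=\Omega_0,\qquad (-l\Omega_u,\varphi_u)=(\cos\chi_1,\sin\chi_1),\qquad (-k\Omega_v,\varphi_v)=(\cos\chi_2,\sin\chi_2). \tag{28}
\end{equation}
Since $\partial\Lambda/\partial\Omega=AB$, the amplitudes at the incoming fronts are
\begin{align*}
(p,f,\varphi_u)&=(k\cos\chi_1,\ a\cos\chi_1,\ \sin\chi_1),\\
(q,g,\varphi_v)&=(l\cos\chi_2,\ b\cos\chi_2,\ \sin\chi_2).
\end{align*}
Both are unit vectors. At the origin $U_u=0$ and $U_{uu}=2$, so (6) gives a smooth $M(u,0)$, and likewise a smooth $M(0,v)$. Equation (5) then gives a smooth $M$ everywhere, and the junction conditions hold as in a). When $\sin2\chi_1\sin2\chi_2\neq0$, each front carries a gravitational impulse, an em shock and a scalar shock. The four profiles of $\Omega$ and $\varphi$ on the initial lines are free apart from (28), and they determine the waves behind the fronts. An explicit member of the family is
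\begin{gather*}
\Omega=\Omega_0-\frac{\cos\chi_1}{l}R_1-\frac{\cos\chi_2}{k}R_2,\qquad \varphi=R_1\sin\chi_1+R_2\sin\chi_2,\\
R_1=\tanh^{-1}\sqrt{\frac{\xi}{\eta}},\qquad R_2=\tanh^{-1}\sqrt{\frac{1-\eta}{1-\xi}},
\end{gather*}
where $R_1$ and $R_2$ are Szekeres' solutions of (4) \cite{Sz}.

We close by showing that the collinear solution (23), (24) ends in a curvature singularity which no scalar field of type a) can remove. We make no such claim for the non-collinear case. Approach a point $\xi=\eta=w_0$ with $0<w_0<1$. Near it the nome $e^{i\pi\tau}$ is $t$ times a positive analytic function, and $\sigma_0,\sigma_1$ differ from $\pi|\tau|/2$ by analytic functions. Expanding the integral of $\delta/|\mu|$ at its lower end $\eta$ gives
\[
\sigma=-\varrho\ln t+\text{analytic}\pmod{\pi|\tau|},
\]
where $\varrho$ is analytic and equals $\delta(w_0)/\pi\in(0,\frac12)$ at the point. A shift of $\sigma$ by $\pi|\tau|$ leaves $|A|$ and $|B|$ unchanged, so we drop it.

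By the theta products, $\dn(T,\kappa')$ and $\cn(T,\kappa')$ are then $1/\cosh\sigma$ times convergent series in $e^{i\pi\tau}$ and $e^{i\pi\tau\pm2\sigma}$ with constant term 1. These variables are $O(t^{1-2\varrho})$. One of $F,G$ is a constant multiple of $|A|+|B|$, so $t\partial_\eta$ and $-t\partial_\xi$ of its logarithm both tend to $\varrho$. For the other they tend to $1-\varrho$.

For a diagonal metric $dx\wedge dy$ is an eigenbivector of the Riemann tensor. Its eigenvalue has modulus
\[
e^{M}\Big|\frac{F_uG_v+F_vG_u}{FG}\Big|=\big[2\varrho(1-\varrho)+o(1)\big]\frac{e^Mt_ut_v}{t^2}.
\]
By (6), $e^Mt_ut_v/\sqrt t$ is non-decreasing in both $u$ and $v$, whatever the scalar field. The eigenvalue therefore diverges at least as fast as $t^{-3/2}$.

\end{document}
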